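\documentclass[english]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\one}{\mathbf 1}

\title{On the exact maximal number of embeddings\\ of minimally rigid graphs in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many embeddings can a minimally rigid graph with $n$ vertices have in dimension $d$, and can that many be real? We answer both questions exactly for $n=d+1+k$, where $k$ is arbitrary and $d\ge k^2-1$. The maximum equals $2^k$ times the number of standard Young tableaux of shape $(k,k-1,\dots,1)$. It is attained by a unique graph, and all embeddings of this graph are real for an open set of edge lengths. The condition on $d$ is sharp.

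For arbitrary $n$ and $d$ we determine the logarithms of the real and of the complex maximum up to an absolute constant factor. When $k\to\infty$ and $k=o(d)$ we determine them asymptotically, and they agree. All results hold both in Euclidean space and on the sphere. The upper bound is a Kostka number attached to an orientation of the complement of the graph. The lower bounds come from a Schubert induction that preserves positive semidefiniteness.
\end{abstract}

\section{Introduction}

An \emph{embedding} of a graph $G=(V,E)$ with edge lengths $\lambda=(\lambda_{uv})$ is a choice of points $p_u\in\RR^d$ such that $\|p_u-p_v\|^2=\lambda_{uv}^2$ for all $uv\in E$. The same equations define embeddings in $\CC^d$ and on the unit sphere $S^d$. The graph is \emph{rigid} if the lengths of a generic configuration admit finitely many embeddings up to congruence, and \emph{minimally rigid} if moreover no edge can be spared. Throughout we write
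\[
|V|=n=d+1+k,\qquad m=\binom{k+1}{2},\qquad d,k\ge1 .
\]
A minimally rigid graph has $dn-\binom{d+1}{2}=\binom n2-m$ edges. Thus its complement has $m$ edges, whatever the dimension.

Let $c_d(G)$ be the number of complex embeddings for generic lengths. Let $r_d(G)\le c_d(G)$ be the largest number of real embeddings that occurs on a nonempty open set of lengths. The maxima over minimally rigid graphs with $n$ vertices are $c_d(n)$ and $r_d(n)$. We count up to all congruences, including reflections, so our numbers are half of those in \cite{BES}. The basic problems are to find these two maxima and to decide whether they coincide.

\paragraph{Previous work:}
Borcea and Streinu \cite{BS} used the degree of the symmetric determinantal variety \cite{HT} to prove
\begin{equation}\label{eq:BS}
c_d(n)\le\prod_{i=0}^{k-1}\binom{n-1+i}{k-i}\Big/\binom{2i+1}{i}.
\end{equation}
Bartzos, Emiris and Schicho \cite{BES}, whose paper is our starting point, expressed the multihomogeneous B\'ezout bound through orientations of $G$. For fixed $d\ge5$ this lowered the base $2^d$ of B\'ezout's bound. The method was refined in \cite{BEV,BET}, and gives about $3.46^n$ in the plane.

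The published lower bounds known to us come from solving small systems and gluing copies of the best graphs \cite{BS,GKT,Gra}. In the plane this gives about $2.60^n$ complex \cite{Gra} and $2.38^n$ real embeddings \cite{BELT}. Apart from trivial cases, the exact values that we know of were obtained by computation for small $n$. The real and complex maxima agree in the smallest cases \cite{BELT}, although an individual graph can have $r_2(G)<c_2(G)$ \cite{JO}. General results on graph operations in every dimension are given in \cite{DNS}. The extremal graphs below are complete graphs with a matching removed. Their rigidity was conjectured by Lew and recently proved by Haslegrave, Michaeli and Nixon \cite{HMN}. We do not use that result.

\paragraph{Our contribution.}
Let $f^\delta$ be the number of standard Young tableaux of the staircase shape $\delta=(k,k-1,\dots,1)$, and set
\[
N_k=2^kf^\delta=\frac{2^k\,m!}{1^{k}\,3^{k-1}\,5^{k-2}\cdots(2k-1)^1}.
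\]
The first values are $2$, $8$, $128$, $12288$, $9371648$. Our main result (Theorem~\ref{thm:exact}) is that
\[
r_d(d+1+k)=c_d(d+1+k)=N_k\qquad\text{for all } d\ge k^2-1 .
\]
Only the complement of a matching attains this number. Every other minimally rigid graph, in any dimension, has at most $N_k/2$ embeddings. The case $k=2$, $d=3$ is the octahedron.

We then treat all pairs $(n,d)$. Put $\Lambda=\min\{k,d/k\}$. Theorem~\ref{thm:asym} states that $\log r_d(n)$ and $\log c_d(n)$ both lie within absolute constant factors of
\[
k\cdot\min\{k,d\}\cdot\log(2+\Lambda),
\]
and that both are asymptotic to $\frac12k^2\log\Lambda$ as $\Lambda\to\infty$. In particular $r_d(n)\ge c_d(n)^{\gamma}$ for all $n$ and $d$, with an absolute $\gamma>0$. We do not improve the numerical bounds for $d=2$ and $d=3$.

Producing real solutions by degenerations that follow the growth of a tableau is an idea from real Schubert calculus, due to Sottile \cite{Sot}, Eremenko and Gabrielov \cite{EG} and Vakil \cite{Vak}. For embeddings, reality is not enough, because a real Gram matrix may be indefinite. Our degenerations keep all solutions positive semidefinite simultaneously.

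Section~\ref{sec:alg} translates embeddings into pencils of quadratic forms. Section~\ref{sec:upper} proves the upper bound and Section~\ref{sec:exact} its exactness. Section~\ref{sec:asym} deals with arbitrary $n$ and $d$, and the last section lists open questions.

\section{Algebraic formulation and Henneberg steps}\label{sec:alg}

We treat Euclidean space and the sphere together and use the symbols $r_d,c_d$ for both. Lengths on the sphere are chordal.

\subsection{Pencils of quadratic forms}\label{sec:pencils}

Let $U=\RR^n$ in the spherical case and $U=\{w\in\RR^n:\sum w_u=0\}$ in the Euclidean case. In both cases the Gram form $\|\sum_u w_up_u\|^2$ of an embedding equals
\begin{equation}\label{eq:gram}
\Big(\sum_u w_u\Big)^2-\sum_{uv\in E}\lambda_{uv}^2w_uw_v-\sum_{uv\notin E}x_{uv}w_uw_v\qquad(w\in U),
\end{equation}
where the $m$ unknowns $x_{uv}$ are the squared lengths of the non-edges. Congruence classes of real embeddings correspond to the real $x$ for which \eqref{eq:gram} is positive semidefinite of corank at least $k$.

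\begin{definition}
A \emph{pencil} is a family $Q(x)=Q_0+\sum_e x_eQ_e$ of quadratic forms on a finite-dimensional space. Suppose that it has $\binom{r+1}2$ variables. A point $x$ is a \emph{regular solution of corank $r$} if $K=\ker Q(x)$ has dimension $r$ and the restrictions $Q_e|_K$ are a basis of the quadratic forms on $K$. It is a \emph{positive solution} if, in addition, the pencil and $x$ are real and $Q(x)$ is positive semidefinite.
\end{definition}

We use the same letter for a quadratic form and its symmetric bilinear form. Suppose that $Q(x^0)$ has corank $r$, and fix a complement $U_0$ of its kernel $K$. For $x$ near $x^0$ let $K(x)$ be the $Q(x)$-orthogonal complement of $U_0$, and write
\begin{equation}\label{eq:S}
S(x)=Q(x)|_{K(x)}
\end{equation}
as a symmetric matrix in a smoothly varying basis. Then $Q(x)$ has corank $r$ exactly when $S(x)=0$. In that case its kernel is $K(x)$, and it is positive semidefinite if $Q(x^0)$ is. The partial derivatives of $S$ at $x^0$ are the forms $Q_e|_K$.

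So a regular solution is a nonsingular zero of the square system $S=0$. By the implicit function theorem, regular solutions survive small perturbations of the pencil, and positive solutions survive small real perturbations. This description also applies to smooth families of forms. It is unaffected by local changes of the variables $x$, by $x$-dependent changes of basis, and by splitting off a positive definite summand.

The forms of corank $k$ are a manifold of codimension $m$, and those of larger corank have larger codimension. As $\lambda^2$ and $x$ vary, \eqref{eq:gram} runs through all forms in the Euclidean case. In the spherical case it runs through all forms with nonzero diagonal, up to rescaling the $w_u$. By Sard's theorem, for generic $\lambda$ every complex $x$ of corank at least $k$ is a regular solution of corank $k$. The number of these solutions is $c_d(G)$.

\subsection{From pencils to graphs}

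For a graph $H$, an \emph{$H$-pencil} is a real pencil
\[
Q_0+\sum_{uv\in E(H)}x_{uv}\,a_ua_v
\]
on any vector space, where the $a_u$ are arbitrary linear forms indexed by the vertices of $H$.

\begin{lemma}\label{lem:graph}
Let $H$ have $m$ edges and at most $n$ vertices, and let an $H$-pencil have $R\ge1$ positive solutions of corank $k$. If $H$ has exactly $n$ vertices, assume that the $a_u$ are linearly dependent. Then $G=K_n-E(H)$ is minimally rigid in dimension $d$, and $r_d(G)\ge R$.
\end{lemma}

\begin{proof}
Set $a_u=0$ for the vertices outside $H$, and let $U_1$ be the common kernel of the $a_u$. At a positive solution the products $a_ua_v$ span the quadratic forms on the kernel $K$, so $K\cap U_1=0$. Hence $Q_0$ is positive definite on $U_1$. The $Q_0$-orthogonal complement of $U_1$ is orthogonal to $U_1$ for every $Q(x)$, and we restrict the pencil to it. By hypothesis it has dimension at most $n-1$. We add a positive definite summand on which all $a_u$ vanish, to reach dimension $n-1$ in the Euclidean case and $n$ in the spherical case. Then we perturb the $a_u$ into general position. The $R$ solutions persist.

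In the Euclidean case the $a_u$ now satisfy one linear relation, with all coefficients nonzero. After rescaling it reads $\sum a_u=0$, and the pencil has the shape \eqref{eq:gram} up to an affine change of each $x_{uv}$. In the spherical case the $a_u$ are coordinates. After a further perturbation the diagonal entries of $Q_0$ are nonzero, hence positive, and rescaling again gives \eqref{eq:gram}.

We thus have $R$ real embeddings for an open set of coefficients $\lambda_{uv}^2$. In particular the edges of $G$ are independent in the rigidity matroid. Since there are $dn-\binom{d+1}2$ of them, $G$ is minimally rigid.
\end{proof}

\subsection{Henneberg steps and gluing}

An H1 step adds a vertex of degree $d$. We need two standard constructions, cf.\ \cite{BS,GKT,DNS}.

\begin{lemma}\label{lem:glue}
For all $n\ge d+1$ and $t\ge1$ we have $r_d(n+1)\ge2r_d(n)$ and $r_d(d+1+t(n-1))\ge r_d(n)^t$.
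\end{lemma}

\begin{proof}
For generic lengths all embeddings are in general position, by a dimension count. Perform an H1 step with equal lengths on the new edges, very large in $\RR^d$ and equal to $\sqrt2$ on $S^d$. Each of the finitely many real embeddings extends in two ways, and this remains true for nearby lengths. This proves the first inequality.

With $d$ such steps we can create a subgraph $K_{d+1}$, leaving $n-1$ vertices outside it. Glue $t$ copies of the resulting graph along this subgraph. The glued graph is minimally rigid. Once the common simplex is placed, the copies are embedded independently, for all lengths close to the given ones.
\end{proof}

\section{Bounds from orientations of the complement}\label{sec:upper}

The bound of \cite{BES} groups the coordinates by vertices and leads to orientations of $G$. We group the unknowns of \eqref{eq:gram} by orienting the complement of $G$. The role of the multihomogeneous B\'ezout theorem is played by the following formula.

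\begin{proposition}[Harris and Tu \cite{HT}; J\'ozefiak, Lascoux and Pragacz \cite{JLP}]\label{prop:HT}
Let $F$ be a vector bundle on a smooth complex projective variety, and consider a section of $\operatorname{Sym}^2F$. If the locus where its corank is at least $k$ is empty or has codimension $\binom{k+1}2$, then the class of this locus is $2^k\det\big(c_{k+1-2i+j}(F)\big)_{1\le i,j\le k}$.
\end{proposition}

Here $c_i(F)$ denotes a Chern class. By the dual Jacobi--Trudi identity, the determinant is the Schur polynomial $s_\delta$ in the Chern roots of $F$. The coefficient of the monomial with exponent $\alpha$ in $s_\delta$ is the Kostka number $K_{\delta,\alpha}$, which counts semistandard tableaux of shape $\delta$ and content $\alpha$. We refer to \cite{Mac} for standard facts on tableaux.

\begin{theorem}\label{thm:kostka}
Let $G$ be minimally rigid in dimension $d$ with $d+1+k$ vertices. If $\alpha$ is the outdegree sequence of any orientation of the complement of $G$, then $c_d(G)\le2^kK_{\delta,\alpha}$.
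\end{theorem}

\begin{proof}
Write $u(e)$ for the tail of a non-edge $e$. The pencil \eqref{eq:gram} is $Q_0-\sum_ex_ew_{u(e)}y_e$, where $y_e$ is the coordinate of the head of $e$. We work over $\CC$ and add a nondegenerate summand to reach dimension $n+m$. We perturb the linear forms $w_u,y_e$ so that they become independent coordinates, and perturb $Q_0$ so that it becomes generic. Regular solutions persist, so it suffices to bound their number for the new pencil.

Let $P=\prod_u\mathbb P^{\alpha_u}$, where the factor of $u$ has homogeneous coordinates $t_u$ and the $x_e$ with $u(e)=u$. It has dimension $m$. Let $h_u$ be the hyperplane class of the factor of $u$. The form
\[
Q_0\big((t_uw_u)_u,\,y\big)-\sum_uw_u\ell_u(y),\qquad \ell_u(y)=\sum_{u(e)=u}x_ey_e,
\]
is a section of $\operatorname{Sym}^2F$ for $F=\bigoplus_u\mathcal O(h_u)\oplus\mathcal O^{m}$. It agrees with the pencil where all $t_u=1$.

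Fix a point of $P$, and let $T$ be the set of $u$ with $t_u=0$. For $u\in T$ the variable $w_u$ occurs only in $w_u\ell_u(y)$, and these $\ell_u$ are linearly independent. The corank therefore equals that of the restriction to $\{w_u=\ell_u(y)=0:u\in T\}$. As $Q_0$ varies, this restriction runs through all quadratic forms on that subspace. So at every point of $P$, the condition of corank at least $k$ has codimension at least $m$ in $Q_0$. It follows that for generic $Q_0$ the degeneracy locus in $P$ is finite. By Proposition~\ref{prop:HT} its degree is the coefficient of $\prod h_u^{\alpha_u}$ in $2^ks_\delta(h_1,\dots,h_n)$.
\end{proof}

\begin{example}
If $G$ is built from $K_{d+1}$ by H1 steps, orient every non-edge towards its older end. The nonzero outdegrees are $1,\dots,k$, and the bound is the exact value $2^k$. The complement of the Desargues graph is a $6$-cycle, which has an orientation with nonzero outdegrees $2,2,2$. The bound is $2^3K_{(3,2,1),(2,2,2)}=16$. This is the exact value on $S^2$, which is $32$ in the convention of \cite{BES}.
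\end{example}

\begin{corollary}\label{cor:upper}
We always have $c_d(G)\le N_k$. If the complement of $G$ is not a matching, then $c_d(G)\le N_k/2$. Moreover
\begin{equation}\label{eq:upper}
c_d(n)\le2^k\big(3(\Lambda+2)\big)^m,\qquad\Lambda=\min\{k,d/k\}.
\end{equation}
\end{corollary}

\begin{proof}
Standardization of tableaux gives $K_{\delta,\alpha}\le f^\delta$. If two non-edges share a vertex, we can orient and number the vertices so that $\alpha_1\ge2$. Then standardization only produces tableaux with $2$ in the first row. By transposition these are half of all standard tableaux of shape $\delta$.

Let $\Pi=m!/f^\delta$ be the product of the hook lengths of $\delta$. From $(f^\delta)^2\le m!$ we get $\Pi\ge(m/e)^{m/2}\ge(k/3)^m$. We have $K_{\delta,\alpha}\le m^m/\Pi$. The contents of $\delta$ sum to zero, so the hook-content formula and the inequality of means also give $K_{\delta,\alpha}\le s_\delta(1^n)\le n^m/\Pi$. Finally, $\min\{m,n\}/k\le\Lambda+2$.
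\end{proof}

\section{On the exactness of the bound}\label{sec:exact}

We build a pencil one variable at a time. At each stage we record the position of the kernel relative to a list of linear forms.

\subsection{Marked pencils}

Let $I\subseteq\{1,\dots,N\}$ have $r$ elements, and let $\|I\|$ be the sum of its elements. The Schubert cell $\Omega_I\subset\Gr(r,N)$ consists of the subspaces of $\RR^N$ with a basis $(v^i)_{i\in I}$ in which the \emph{first} nonzero entry of $v^i$ has index $i$. The opposite cell $\Omega^I$ is defined in the same way by the \emph{last} nonzero entry. Both lie in the chart of subspaces with a basis
\begin{equation}\label{eq:chart}
e_i+\sum_{j\notin I}M_{ij}e_j\qquad(i\in I).
\end{equation}
Let $M_<$ and $M_>$ collect the entries with $j<i$ and with $j>i$. Then $\Omega_I=\{M_<=0\}$ and $\Omega^I=\{M_>=0\}$, and $\operatorname{codim}\Omega_I=\dim\Omega^I=\|I\|-\binom{r+1}2$.

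\begin{definition}\label{def:good}
A \emph{marking} of a real pencil on a space $U$ is a linear map $\varphi=(\varphi_1,\dots,\varphi_N):U\to\RR^N$. Suppose that the pencil has $\|I\|$ variables. A point $x^0$ is \emph{good of type $I$} if
\begin{enumerate}
\item $Q(x^0)$ is positive semidefinite of corank $r$, and $\varphi(\ker Q(x^0))\in\Omega_I$;
\item the $\binom{r+1}2$ equations $S=0$ from \eqref{eq:S} have independent differentials at $x^0$, and so define a manifold $Z$ near $x^0$;
\item the map $Z\to\Gr(r,N)$, $x\mapsto\varphi(\ker Q(x))$, is transversal to $\Omega_I$ at $x^0$.
\end{enumerate}
\end{definition}

Conditions 2 and 3 say that $x^0$ is a nonsingular zero of the square system $S(x)=0$, $M_<(\varphi(K(x)))=0$. The definition thus extends to smooth families of forms and markings, and good points survive small perturbations.

Let $D_\tau=\operatorname{diag}(\tau,\tau^2,\dots,\tau^N)$. After rescaling the marking by $D_\tau$, the kernels near a good point approximate the opposite cell.

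\begin{lemma}\label{lem:zoom}
Let $x^0$ be good of type $I$, and let $O$ be a bounded open subset of $\Omega^I$. For small $\tau>0$ there is a diffeomorphism $x_\tau$ from $O$ onto an open subset of $Z$ with the following properties. As $\tau\to0$, the maps $x_\tau$ tend uniformly to $x^0$, and the maps $W\mapsto D_\tau\varphi(\ker Q(x_\tau(W)))$ tend in $C^1$ to the inclusion of $O$ in $\Gr(r,N)$.
\end{lemma}

\begin{proof}
By transversality, $M_<$ is a coordinate system on $Z$ centred at $x^0$, and $M_>$ is a smooth function of it. The map $D_\tau$ multiplies $M_{ij}$ by $\tau^{j-i}$. If $W$ has coordinates $W_{ij}$, $j<i$, let $x_\tau(W)$ be the point with $M_{ij}=\tau^{i-j}W_{ij}$. After applying $D_\tau$, the entries with $j<i$ are those of $W$. The remaining entries and their derivatives are $O(\tau)$.
\end{proof}

\subsection{Adding one variable}

Write $I\to I'$ if $I'=(I\setminus\{h\})\cup\{h+1\}$ for some $h\in I\cup\{0\}$ with $h+1\notin I$ and $h+1\le N$. If sets are read as partitions into distinct parts, this adds one box to a shifted diagram. The next lemma performs all these moves at once with a single new variable.

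\begin{lemma}\label{lem:step}
Let a marked pencil $(Q,\varphi)$ on $U$ have $\ell$ variables and at least $R_I$ good points of each type $I$ with $\|I\|=\ell$. Put $\psi=\sum_j\tau^j\varphi_j$ and $\one=(1,\dots,1)$. On $U\oplus\RR$ define
\[
Q'(x,y)(w,z)=Q(x)(w)+\varepsilon\big(yz^2-2z\psi(w)\big),\qquad
\varphi'(w,z)=D_\tau\varphi(w)-z\one .
\]
If $\tau>0$ is small, and then $\varepsilon>0$ is small, $(Q',\varphi')$ has at least $\sum_{I\to I'}R_I$ good points of each type $I'$ with $\|I'\|=\ell+1$.
\end{lemma}

\begin{proof}
Fix a good point $x^0$ of type $I$ and a move $I\to I'$ with index $h$. We find a good point of type $I'$ arbitrarily near $(x^0,h)$. This suffices, since finitely many pairs $(x^0,h)$ are involved and they are distinct. Let $\sigma(v)$ denote the sum of the entries of $v\in\RR^N$.

\smallskip\noindent\emph{The limit problem.}
Consider the following square system in $W\in\Omega^I$ and $y\in\RR$:
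\begin{align*}
&\{v-y^{-1}\sigma(v)\one:v\in W\}\in\Omega_{I'}&&\text{if }h\ge1,\\
&y=0,\qquad\sigma|_W=0,\qquad W+\RR\one\in\Omega_{I'}&&\text{if }h=0.
\end{align*}
Take $y=h$, and let $W$ be spanned by the vectors
\[
v^i=(\underbrace{1,\dots,1}_{i-1},\,h-i+1,\,0,\dots,0)\qquad(i\in I).
\]
Since $h+1\notin I$, we have $W\in\Omega^I$. Also $\sigma(v^i)=h$. The first nonzero entry of $v^i-\one$ has index $i'$, where $i'=i$ for $i\ne h$ and $h'=h+1$. So we have a solution in both cases.

To see that it is nonsingular, let $(\dot W,\dot y)$ solve the linearized system. Then $\dot W$ is represented by variations $\dot v^i$ for which there are numbers $\dot z_i$ with
\[
\sigma(\dot v^i)=h\dot z_i+\dot y,\qquad \dot v^i_j=\dot z_i\quad(j<i').
\]
These equations are preserved if we subtract from $(\dot v^i,\dot z_i)$ a multiple of $(v^l,1)$ with $l\in I$, $l\ge i$. As $\dot W$ is tangent to $\Omega^I$, we can use this freedom to arrange $\dot v^i_j=0$ for all $j\ge i$. The equations then give
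\[
(i-1-h)\,\dot z_i=\dot y\qquad(i\in I).
\]
If $h\ge1$, then $\dot z_h=\dot v^h_h=0$, so $\dot y=0$. If $h=0$, then $\dot y=0$ is part of the system. Since $i\ne h+1$, all $\dot z_i$ vanish, and hence $\dot W=0$.

By Lemma~\ref{lem:zoom}, for small $\tau$ the same system has a nonsingular solution $(x,y)$ near $(x^0,h)$ when $W$ is replaced by $D_\tau\varphi(\ker Q(x))$, $x\in Z$. We fix such a $\tau$.

\smallskip\noindent\emph{First case ($h\ge1$).}
Near $y=h$, completing the square splits off the positive summand $\varepsilon y\,(z-\psi(w)/y)^2$. What remains is the family $Q(x)-\varepsilon\psi^2/y$ on $U$, with marking $D_\tau\varphi-y^{-1}\psi\,\one$. We have just shown that for $\varepsilon=0$ this family has a good point of type $I'$. It persists for small $\varepsilon>0$.

\smallskip\noindent\emph{Second case ($h=0$).}
We use the decomposition $U=U_0\oplus K(x)$ of Section~\ref{sec:pencils}. Define $\xi=\xi(x)\in U_0$ by $Q(x)(\xi,\cdot)=\psi$ on $U_0$. For $w_0\in U_0$ and $w_1\in K(x)$,
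\[
Q'(w_0+w_1,z)=Q(x)(w_0-\varepsilon z\xi)+S(x)(w_1)-2\varepsilon z\psi(w_1)+\varepsilon\big(y-\varepsilon\psi(\xi)\big)z^2 .
\]
The first summand is positive definite in $w_0-\varepsilon z\xi$. So for $\varepsilon>0$ the equations for corank $|I|+1$ are
\[
S(x)=0,\qquad\psi|_{K(x)}=0,\qquad y=\varepsilon\psi(\xi).
\]
Where they hold, $Q'$ is positive semidefinite and $\varphi'$ maps its kernel onto
\[
D_\tau\varphi(K(x))+\RR\big(\one-\varepsilon D_\tau\varphi(\xi)\big).
\]
Add the condition that this subspace lies in $\Omega_{I'}$. The resulting system is smooth in $\varepsilon$, and for $\varepsilon=0$ it is the one solved above. Its nonsingular solution persists for small $\varepsilon>0$ and is a good point of type $I'$.
\end{proof}

\subsection{Removing the marking}

\begin{lemma}\label{lem:close}
Let $(Q,\varphi)$ have $R$ good points of type $I\subsetneq\{1,\dots,N\}$. Introduce coordinates $z_j$ for $j\notin I$, and consider the pencil
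\[
Q(x)(w)+Y(z)-2\sum_{j\notin I}z_j\ell_j(w),\qquad
\ell_j=\varphi_j+\sum_{i\in I,\ i<j}X_{ij}\varphi_i .
\]
Its variables are $x$, the $X_{ij}$ and an arbitrary quadratic form $Y$. This pencil has at least $R$ positive solutions of corank $N$.
\end{lemma}

\begin{proof}
With $r=|I|$, there are $\binom{r+1}2+r(N-r)+\binom{N-r+1}2=\binom{N+1}2$ variables. Let $x$ be a good point with kernel $K$. Let $w^i\in K$ be the vectors that $\varphi$ maps to the basis \eqref{eq:chart}. Take $X_{ij}=-M_{ij}$. Then each $\ell_j$ vanishes on $K$, so $\ell_j=Q(x)(\xi_j,\cdot)$ for some $\xi_j$. With $Y(z)=Q(x)(\sum z_j\xi_j)$ the new form is $Q(x)(w-\sum z_j\xi_j)$. It is positive semidefinite, and the $N$ vectors $(w^i,0)$ and $(\xi_j,e_j)$ are a basis of its kernel.

Suppose that the variation of the pencil in a direction $(\dot x,\dot X,\dot Y)$ vanishes on this kernel. Write $\dot Q=\sum\dot x_eQ_e$. From $\dot Q|_K=0$ we see that $\dot x$ is tangent to $Z$. Differentiating the kernel equations along $Z$ gives
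\[
\dot Q(w^i,\xi_j)=-Q(x)(\dot w^i,\xi_j)=-\ell_j(\dot w^i)=-\dot M_{ij}.
\]
The vanishing of the mixed terms thus means $\dot M_{ij}=0$ for $j<i$ and $\dot M_{ij}+\dot X_{ij}=0$ for $j>i$. Transversality gives $\dot x=0$. Then $\dot X=0$, and finally $\dot Y=0$. So the solution is regular.
\end{proof}

\subsection{The exact maximum}

\begin{theorem}\label{thm:exact}
Let $n=d+1+k$. If $d\ge k^2-1$, then
\[
r_d(n)=c_d(n)=N_k,
\]
both in Euclidean space and on the sphere. The only graph attaining this number is $K_n$ minus a matching with $\binom{k+1}2$ edges. If $d<k^2-1$, then $c_d(n)\le N_k/2$.
\end{theorem}

\begin{proof}
A matching with $m$ edges fits in $K_n$ exactly when $d\ge k^2-1$. By Corollary~\ref{cor:upper} it remains to show that its complement then has $N_k$ real embeddings. For $k=1$ this is one H1 step, so let $k\ge2$.

Take $N=k$ and start from the zero space, which has one good point of type $\emptyset$. Apply Lemma~\ref{lem:step} $m-1$ times. We obtain a marked pencil $Q_0+\sum_{e<m}y_ea_e^2$ on $\RR^{m-1}$ with $\varphi_1\ne0$. It has at least $g$ good points of type $\{2,\dots,k\}$, where $g$ is the number of sequences of moves from $\emptyset$ to this set. The only move into $\{1,\dots,k\}$ starts from $\{2,\dots,k\}$. Hence $g$ is the number of standard shifted tableaux of shape $\delta$, and Thrall's formula \cite{Thr} gives
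\[
g=m!\prod_{i=1}^k\frac{(i-1)!}{(2i-1)!}
=m!\prod_{i=1}^k\frac{2^{1-i}}{1\cdot3\cdots(2i-1)}
=2^{k-m}f^\delta .
\]
By Lemma~\ref{lem:close}, the pencil
\begin{equation}\label{eq:rankone}
Q_0+\sum_{e<m}y_ea_e^2+y_mz^2-2z\varphi_1
\end{equation}
has $g$ positive solutions of corank $k$. All of them have $y_m>0$, because $\varphi_1\ne0$.

Let $C$ exceed every coordinate of these solutions. With new coordinates $b_1,\dots,b_{m-1}$, consider
\begin{equation}\label{eq:matching}
Q_0+\sum_{e<m}\big(Ca_e^2+b_e^2+2x_ea_eb_e\big)+z^2-2x_mz\varphi_1 .
\end{equation}
Split off the squares $(b_e+x_ea_e)^2$ and, for $x_m\ne0$, use $x_mz$ as a coordinate in place of $z$. This turns \eqref{eq:matching} into \eqref{eq:rankone} with $y_e=C-x_e^2$ for $e<m$ and $y_m=x_m^{-2}$. Each of the $g$ solutions has $2^m$ real preimages, and the substitution is a local diffeomorphism at all of them. So \eqref{eq:matching} has $2^mg=N_k$ positive solutions.

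Finally, \eqref{eq:matching} is an $H$-pencil for a matching $H$ with $m$ edges. It lives on a space of dimension $2m-1$, so its $2m$ linear forms are dependent. Lemma~\ref{lem:graph} therefore applies for every $n\ge2m$.
\end{proof}

\begin{example}
For $d=k^2-1$ the extremal graph is the edge graph of a cross-polytope. The first cases are as follows.
\begin{center}\upshape
\begin{tabular}{|c|c|c||r|r|}\hline
$k$&$d$&$n$&$r_d(n)=c_d(n)$&bound \eqref{eq:BS}\\\hline\hline
2&3&6&8&20\\
3&8&12&128&4\,719\\
4&15&20&12\,288&19\,442\,016\\\hline
\end{tabular}
\end{center}
For $k=3$ the intermediate pencil \eqref{eq:rankone} has two positive solutions. A pencil of this kind appears in Wilson and Worcester's work on factor analysis \cite{WW}.
\end{example}

\section{Asymptotic bounds for all $n$ and $d$}\label{sec:asym}

When $d$ is much smaller than $k^2$ there is no room for a matching. We replace its edges by complete bipartite graphs $K_{b,b}$, which carry $b^2$ variables on $2b$ vertices.

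\subsection{Adding a block of variables}

\begin{proposition}[Mukhin, Tarasov and Varchenko \cite{MTV}]\label{prop:MTV}
Take Schubert varieties in a Grassmannian whose codimensions add up to its dimension, defined by flags osculating the rational normal curve at distinct real points. Then their intersection is transversal and all its points are real.
\end{proposition}

Fix $N=r+q$. We identify a type $\{i_1<\dots<i_r\}$ with the partition $(i_r-r,\dots,i_1-1)$, which has at most $r$ rows and $q$ columns. Let $1\le b\le\min\{r,q\}$, and let $\rho$ be the $b\times b$ square. We write $c^\nu_{\mu\rho}$ for the coefficient of $s_\nu$ in $s_\mu s_\rho$.

\begin{lemma}\label{lem:local}
There are real matrices $A,B,C$, of sizes $N\times N$, $b\times N$ and $N\times b$, with the following property. For all types $\mu,\nu$ with $|\nu|=|\mu|+b^2$, the map
\[
\Omega^\mu\times\RR^{b\times b}\dashrightarrow\Gr(r,N),\qquad(W,X)\mapsto(A+CXB)W
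\]
is defined and meets $\Omega_\nu$ transversally at $c^\nu_{\mu\rho}$ or more real points.
\end{lemma}

\begin{proof}
Take three complete flags in $\mathcal V=\RR^{N+b}$. Let $F,F'$ be the $b$-dimensional members of the first two, and let $F''$ be the member of codimension $2b$ of the third. Choose surjections $\pi,\pi':\mathcal V\to\RR^N$ with kernels $F,F'$, which send the first two flags to the flags defining the cells $\Omega^\mu$ and $\Omega_\nu$, respectively. For $\widetilde W\in\Gr(r,N+b)$ consider the conditions
\begin{equation}\label{eq:three}
\pi\widetilde W\in\Omega^\mu,\qquad\pi'\widetilde W\in\Omega_\nu,\qquad\dim(\widetilde W\cap F'')=r-b .
\end{equation}
They define smooth dense open subsets of three Schubert varieties. The shapes of these are the complement of $\mu+(b^r)$ in the $r\times(q+b)$ rectangle, $\nu$, and $(b^{r-b})$. The intersection number is the coefficient of $s_{\mu+(b^r)}$ in $s_\nu s_{(b^{r-b})}$. It equals $c^\nu_{\mu\rho}$, because the $GL_r$-module of highest weight $(b^{r-b})$, twisted by $\det^{-b}$, is dual to that of weight $\rho$.

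By Proposition~\ref{prop:MTV} one real triple of flags makes all these finitely many intersections real and transversal. The same then holds for nearby real triples, so we may take the flags generic. Then all intersection points satisfy \eqref{eq:three}.

They also satisfy $\mathcal V=(\widetilde W+F'')\oplus F$. Indeed, the complex variety of subspaces $\widetilde W$ and flag triples satisfying \eqref{eq:three} is irreducible, as one sees by projecting to $\widetilde W$. It has the same dimension as the space of flag triples. The extra condition is open, and it holds somewhere, since $F$ can be any $b$-dimensional subspace meeting $\widetilde W$ trivially. So it fails only over non-generic triples.

Choose a surjection $(\beta,\zeta):\mathcal V\to\RR^b\oplus\RR^b$ with kernel $F''$ and with $\beta|_F=0$. Then $\beta=B\pi$ for some $B$. The map $(\pi,\zeta)$ is an isomorphism, so $\pi'=A\pi+C\zeta$ for some $A$ and $C$. The third condition in \eqref{eq:three} and the extra condition say together that $(\beta,\zeta)\widetilde W$ is the graph of a matrix $X$. In the coordinates $(\pi,\zeta)$, such subspaces are parametrized isomorphically by
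\[
\widetilde W=\{(v,XBv):v\in W\},\qquad W\in\Gr(r,N),\quad BW=\RR^b .
\]
Here $\pi\widetilde W=W$ and $\pi'\widetilde W=(A+CXB)W$. The transversal real solutions of \eqref{eq:three} are therefore the required points.
\end{proof}

\begin{lemma}\label{lem:block}
Let an $H$-pencil have $R\ge1$ positive solutions of corank $r$. Let $\nu$ have at most $r$ rows and $q$ columns, and let $R'$ be the coefficient of $s_\nu$ in $s_\rho^J$. Then some $H'$-pencil has at least $RR'$ positive solutions of corank $r+q$, where $H'$ has $2bJ+r+q+1$ more vertices than $H$.
\end{lemma}

\begin{proof}
For a generic marking in $\RR^{r+q}$, the $R$ solutions are good points of type $\{1,\dots,r\}$, which is the empty partition. Given a marked pencil $(Q,\varphi)$, add coordinates $z\in\RR^b$ and variables $X\in\RR^{b\times b}$, and set
\[
Q'=Q(x)(w)+\varepsilon\big(\|z\|^2-2z^{T}XBD_\tau\varphi(w)\big),\qquad\varphi'=AD_\tau\varphi(w)+Cz .
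\]
This adds a disjoint $K_{b,b}$ to the graph. Completing the squares leaves the family $Q(x)-\varepsilon\|XBD_\tau\varphi\|^2$ with marking $(A+CXB)D_\tau\varphi$. Take $\varepsilon=0$ and $\tau$ small. By Lemmas~\ref{lem:zoom} and~\ref{lem:local}, each good point $x^0$ of type $\mu$ yields $c^{\mu'}_{\mu\rho}$ good points of each type $\mu'$, with $x$ near $x^0$. They persist for small $\varepsilon>0$. After $J$ such steps there are at least $RR'$ good points of type $\nu$.

Now apply Lemma~\ref{lem:close}. The pairwise products of the $q+1$ linear forms $z_j$ and $-\sum z_j$ are a basis of the quadratic forms $Y$. The remaining new variables multiply products $\varphi_iz_j$. So this last step adds a disjoint graph on $r+q+1$ vertices.
\end{proof}

\subsection{A large Littlewood--Richardson coefficient}

The variables added in the last step produce no new solutions. To waste few of them, $\nu$ should almost fill its rectangle.

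\begin{lemma}\label{lem:LR}
For every $\eta>0$ there is $T_0\ge1$ such that the following holds for all integers $T\ge T_0$, $L\ge2$ and $b\ge1$. Put $q=Lb$ and $J=TL^2$. Then some $\nu$ with at most $(1+\eta)Tq$ rows and at most $q$ columns has coefficient at least $(L/32)^{Tq^2}$ in $s_\rho^J$.
\end{lemma}

\begin{proof}
Since $\rho$ is self-conjugate, we may exchange the roles of rows and columns. Let $V_\nu$ be the irreducible $GL_q$-module of highest weight $\nu$. Write $V_\rho^{\otimes J}=\bigoplus V_\nu^{\oplus a_\nu}$, and choose $\nu$ at random with probability proportional to $a_\nu\dim V_\nu$. We estimate $\nu_1$ through normalized characters, in the manner of \cite{OO}.

Let $u$ be a uniformly random unit vector in $\CC^q$. By Schur's lemma, the average action of $\mathrm{Id}+xuu^*$ on $V_\nu$ is the scalar $F_\nu(x)=s_\nu(1+x,1,\dots,1)/\dim V_\nu$. Evaluating on a highest weight vector gives
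\[
F_\nu(x)=\mathbb E_u\prod_{i=1}^q(1+x\beta_i)^{\nu_i-\nu_{i+1}},\qquad\beta_i=|u_1|^2+\dots+|u_i|^2 .
\]
The moments of $\beta_i$ are $\mathbb E\beta_i^\ell=\prod_{j=0}^{\ell-1}\frac{i+j}{q+j}$. As $\beta_i\ge\beta_1$, the coefficient of $x^\ell$ in $F_\nu$ is at least $\binom{\nu_1}{\ell}/\binom{q+\ell-1}{\ell}$. The coefficient of $x^\ell$ in $F_\rho$ is $\binom b\ell\mathbb E\beta_b^\ell\le(b^2/q)^\ell/\ell!$. Since $\mathbb E_\nu F_\nu=F_\rho^J$ and $Jb^2/q=Tq$, we obtain
\[
\mathbb E_\nu\Big[\ell!\binom{\nu_1}{\ell}\Big]\le\binom{q+\ell-1}{\ell}(Tq)^\ell .
\]
Choose an integer $\kappa\ge1$ with $e(\kappa+1)\le(1+\eta/2)^\kappa$. Put $\ell=\kappa q$ and $T_0=\lceil2\kappa/\eta\rceil$. Then
\[
\binom{q+\ell-1}{\ell}\le\frac12\binom{q+\ell}{q}\le\frac12(1+\eta/2)^\ell .
\]
If $\nu_1>(1+\eta)Tq$, then $\ell!\binom{\nu_1}\ell\ge(\nu_1-\ell)^\ell\ge((1+\eta/2)Tq)^\ell$. By Markov's inequality this has probability at most $1/2$.

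Let $M=Tq^2=Jb^2$. The hook-content formula gives $\dim V_\rho\ge((q-b)/2b)^{b^2}\ge(L/4)^{b^2}$. Cauchy's identity gives $\sum_{|\nu|=M}\dim V_\nu\le\binom{M+q^2-1}{M}\le4^M$. So some $\nu$ with $\nu_1\le(1+\eta)Tq$ has $a_\nu\ge\frac12(L/16)^M\ge(L/32)^M$.
\end{proof}

\subsection{The order of magnitude}

\begin{theorem}\label{thm:asym}
Let $n=d+1+k$ and $\Lambda=\min\{k,d/k\}$. The following hold both in Euclidean space and on the sphere.
\begin{enumerate}
\item As $\Lambda\to\infty$, we have $\log r_d(n)\sim\log c_d(n)\sim\frac12k^2\log\Lambda$.
\item There are absolute constants $\gamma_1,\gamma_2>0$ such that, for all $d,k\ge1$,
\[
\gamma_1\Phi\le\log r_d(n)\le\log c_d(n)\le\gamma_2\Phi,\qquad\Phi=k\min\{k,d\}\log(2+\Lambda).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The upper bound follows from \eqref{eq:upper}, since $k\ge\Lambda\to\infty$. For the lower bound fix $\eta>0$. Put $T_j=\lfloor j/(1+\eta)\rfloor$, and let $j_0$ be the first index at which this reaches the threshold of Lemma~\ref{lem:LR}. Fix a large integer $t>j_0$. For large $\Lambda$ set
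\[
L=\lfloor\Lambda/t^2\rfloor,\qquad b=\lfloor k/(tL)\rfloor,\qquad q=Lb,\qquad k_j=k-(t-j)q .
\]
Since $L\le k/t^2$, we have $(1-1/t)k/t\le q\le k/t$. Hence $k_j\ge jq\ge(1+\eta)T_jq$.

Start with the pencil of all quadratic forms on $\RR^{k_{j_0}}$. It is a $K_{k_{j_0}+1}$-pencil, and the zero form is a positive solution. For $j=j_0,\dots,t-1$ apply Lemmas~\ref{lem:block} and~\ref{lem:LR} with $r=k_j$ and $T=T_j$. We end with corank $k_t=k$. The number of vertices used is at most
\[
(t+1)(k+1)+\sum_{j<t}2jLq\le(t+1)(k+1)+\Lambda k/t\le\Lambda k\le d,
\]
provided that $\Lambda\ge4(t+1)$. By Lemma~\ref{lem:graph},
\[
\log r_d(n)\ge q^2\log(L/32)\sum_{j=j_0}^{t-1}T_j .
\]
The sum is asymptotic to $t^2/(2+2\eta)$ as $t\to\infty$. Dividing by $\frac12k^2\log\Lambda$ and letting $\Lambda\to\infty$, then $t\to\infty$, then $\eta\to0$ proves (1).

(2) For $k\le d$ the upper bound follows from \eqref{eq:upper}. For $k>d$ it follows from B\'ezout's bound $2^{(d+1)n}\le2^{6dk}$.

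By (1) there is an integer $\Lambda_0\ge2$ such that $\log r_d(n)\ge\frac14k^2\log\Lambda$ whenever $\Lambda\ge\Lambda_0$. This settles that range. Suppose now that $\Lambda<\Lambda_0$, and put $h=\min\{k,d\}$. We need a lower bound of order $kh$. If $h<\Lambda_0^2$, the bound $r_d(n)\ge2^k$ from Lemma~\ref{lem:glue} suffices. Otherwise $k'=\lfloor h/\Lambda_0\rfloor$ satisfies $\min\{k',d/k'\}\ge\Lambda_0$, so
\[
\log r_d(d+1+k')\ge\frac{h^2\log2}{16\Lambda_0^2}.
\]
We have $k'\le k$ and $d+k'\le2d$. If $k<2d$ we take one copy of an extremal graph on $d+1+k'$ vertices, and otherwise we glue $\lfloor k/2d\rfloor$ copies by Lemma~\ref{lem:glue}. In both cases there are at least $k/4h$ copies, and H1 steps bring the number of vertices up to $n$. Therefore $\log r_d(n)\ge kh\log2/(64\Lambda_0^2)$.
\end{proof}

\begin{corollary}
There is an absolute $\gamma>0$ such that $r_d(n)\ge c_d(n)^\gamma$ for all $n\ge d+2$. Moreover $r_d(n)=2^{\Theta(dn)}$ uniformly for $n\ge2d+1$.
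\end{corollary}

\section{Conclusion and open questions}

We found the maximal number of embeddings for all $n\le d+1+\sqrt{d+1}$, identified the extremal graph, and showed that its embeddings can all be real. For all other $n$ and $d$ we found the order of magnitude of the logarithm of the real and complex maxima.

Several questions remain. Theorem~\ref{thm:asym} does not give the leading constant when $n$ is proportional to $d$, and its constants are too weak to be useful in the plane or in $3$-space. We do not know whether $r_d(n)=c_d(n)$ holds beyond the range of Theorem~\ref{thm:exact}. Finally, in analogy with the study of exactness in \cite{BES}, one may ask for which graphs some orientation of the complement makes Theorem~\ref{thm:kostka} an equality.

\end{document}
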